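\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Task:}}
\newcommand{\Ostar}{\mathcal{O}^*}
\newcommand{\yes}{\textsc{Yes}}
\newcommand{\no}{\textsc{No}}
\newcommand{\Peel}{\textsf{Peel}}
\newcommand{\defproblem}[3]{%
  \par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
  #1\\ \textbf{Input:} #2\\ \textbf{Question:} #3
  \end{minipage}}\par\medskip}

\begin{document}
\title{Path Contraction and Cycle Contraction\\ with One Branching Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Path and Cycle Contraction with One Branching Rule}
\institute{}
\maketitle

\begin{abstract}
Given a connected $n$-vertex graph and an integer $k$, \textsc{Path Contraction} and \textsc{Cycle Contraction} ask whether $k$ edge contractions suffice to turn the graph into a path and a cycle, respectively. In \textsc{Path Contraction With Constrained Ends}, two given vertex sets $X$ and $Y$ must also be contracted into the two ends of the path. Krithika, Kutty Malu and Tale solved this variant in $\Ostar(2^{k-|X|-|Y|})$ time by dynamic programming. Our contributions are as follows.
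\begin{itemize}
\item We give a short, self-contained proof of their theorem. The algorithm has a single branching rule, keeps no table, and uses polynomial space.
\item We deduce that \textsc{Cycle Contraction} is solvable in $\Ostar(2^k)$ time and polynomial space, which answers a question from their paper.
\end{itemize}
The idea is to build the witness sets one after another, closing each as soon as it is connected. This places one vertex per witness set without branching, which is the difference between $2^n$ and $2^k$.
\end{abstract}

\section{Introduction}

Contracting an edge merges its endpoints into one vertex that inherits their other neighbors. A contraction problem asks whether few such operations bring a graph into a prescribed class. We consider two of the smallest classes, paths and cycles.

\defproblem{\textsc{Path Contraction} (resp.\ \textsc{Cycle Contraction})}{A connected graph $G$ on $n$ vertices and an integer $k$.}{Do at most $k$ edge contractions suffice to turn $G$ into a path (resp.\ a cycle)?}

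\noindent Brouwer and Veldman~\cite{BV87} proved both problems \textsf{NP}-complete, even for $k=n-4$. \textsc{Path Contraction} can be solved in $\Ostar(2^n)$ time\footnote{The notation $\Ostar$ hides polynomial factors. A bound with a negative exponent is read as polynomial time.} by trying every $2$-coloring of the vertices and contracting its monochromatic components. Agrawal et al.~\cite{AFLST20} lowered this bound to $\Ostar(1.99987^n)$. For the parameter $k$, Heggernes et al.~\cite{HHLLP14} gave an algorithm running in $2^{k+o(k)}+n^{\mathcal{O}(1)}$ time. Krithika, Kutty Malu and Tale~\cite{KKT24} removed the $o(k)$ term by solving the following more general problem. Witness structures are defined in Section~\ref{sec:prelims}.

\defproblem{\textsc{Path Contraction With Constrained Ends}}{A connected graph $G$, disjoint sets $X,Y\subseteq V(G)$ and an integer~$k$.}{Do at most $k$ edge contractions suffice to turn $G$ into a path whose first witness set contains $X$ and whose last witness set contains $Y$?}

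\noindent Their main theorem is the time bound below. Our purpose is to give it a simpler proof, which also yields the space bound.

\begin{theorem}\label{thm:ends}
\textsc{Path Contraction With Constrained Ends} can be solved deterministically in $\Ostar(2^{k-|X|-|Y|})$ time and polynomial space.
\end{theorem}

\noindent Setting $X=Y=\emptyset$ gives the following.

\begin{corollary}\label{cor:path}
\textsc{Path Contraction} can be solved in $\Ostar(2^k)$ time and polynomial space.
\end{corollary}

The proof in~\cite{KKT24} is the only earlier one we know. It treats paths on at most five vertices separately. For longer paths it enumerates potential witness sets, associates prefix sets with them, and fills a table of exponential size from both ends. Updating the table takes a second enumeration, of attachments, whose cost is amortized against the first.

We need none of these steps. Let $\ell=n-k$ be the number of vertices of the target path. The $2$-coloring algorithm makes one binary choice for each vertex outside $X\cup Y$, so it is enough to save one choice for each of the $\ell-2$ inner vertices of the path. We grow the first witness set from $X$, remove it as soon as it is connected, and repeat. The saving comes from one remark: \emph{a disconnected set with only one available neighbor must take that neighbor.} Hence we branch only when two neighbors are available, and the last branching for a witness set always leaves a vertex that is placed for free.

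Several ingredients are known. Branching on whether a neighbor joins a growing set is the usual way to enumerate connected sets; see Fomin and Villanger~\cite{FV12}, and also~\cite{AFLST20,KKT24}. Telle and Villanger~\cite{TV13} solve \textsc{2-Disjoint Connected Subgraphs}, which is the case $\ell=2$, by growing $X$ only until it is connected and then keeping the component that contains $Y$. Lemma~\ref{lem:peel} extends their observation to longer paths. It is also close to the lemma of van~'t Hof et al.~\cite{HPW09} that end witness sets can be taken to be singletons. Kern and Paulusma~\cite{KP20} shorten the target path one vertex at a time in $H$-free graphs. What we add is the count in Lemma~\ref{lem:count}, which shows that plain branching already meets the bound of Theorem~\ref{thm:ends}.

Krithika et al.\ applied their theorem to \textsc{Cycle Contraction} by guessing and deleting one witness set. They obtained the bounds $\Ostar((2+\epsilon_\ell)^k)$, where $0<\epsilon_\ell\le 0.5509$, and $\Ostar(2.5191^n)$, and they asked for an $\Ostar(2^k)$-time algorithm. Deleting two adjacent witness sets instead gives one.

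\begin{theorem}\label{thm:cycle}
\textsc{Cycle Contraction} can be solved deterministically in $\Ostar(2^k)$ time and polynomial space.
\end{theorem}

\section{Preliminaries}\label{sec:prelims}

Graphs are finite, simple and undirected. For $S\subseteq V(G)$, let $N_G(S)$ be the set of vertices outside $S$ that have a neighbor in $S$. The set $S$ is \emph{connected} if it is non-empty and the induced subgraph $G[S]$ is connected. We identify a component with its vertex set. Two disjoint sets are \emph{adjacent} if an edge joins them.

\smallskip\noindent\textbf{Edge contractions.}
A \emph{$P_\ell$-witness structure} of $G$ is a partition $(W_1,\dots,W_\ell)$ of $V(G)$ into connected sets, the \emph{witness sets}, such that distinct $W_i$ and $W_j$ are adjacent exactly when $|i-j|=1$. For $\ell\ge3$, a \emph{$C_\ell$-witness structure} is defined likewise, except that $W_1$ and $W_\ell$ are adjacent too. These structures describe the ways to contract $G$ to the path or cycle on $\ell$ vertices, and each uses $n-\ell$ contractions. Merging two consecutive witness sets shortens a path by one, and does the same to a cycle of length at least four.

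\begin{definition}[Feasible Tuple]
Let $H$ be a connected graph, $A,Y\subseteq V(H)$ and $t\ge1$. The tuple $(H,A,Y,t)$ is \emph{feasible} if $H$ has a $P_t$-witness structure $(W_1,\dots,W_t)$ with $A\subseteq W_1$ and $Y\subseteq W_t$.
\end{definition}

\noindent Every tuple with $t=1$ is feasible, and shrinking $A$ preserves feasibility.

\smallskip\noindent\textbf{Branching algorithms.}
Our algorithms contain two-way choices, called \emph{branchings}. A \emph{run} is an execution with one outcome fixed at each branching. Suppose that every run takes polynomial time and that every accepting run has at most $r$ branchings. Then we can decide whether some run accepts in $\Ostar(2^r)$ time and polynomial space: try each string of $r$ outcomes, and abandon a run that needs more. If $r<0$, then no run accepts.

\section{Path Contraction}\label{sec:path}

We first show that a connected set $A$ need not be grown any further. It can serve as the first witness set, together with whatever it cuts off from $Y$.

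\begin{lemma}\label{lem:peel}
Let $H$ be a connected graph, $A$ a connected set in $H$, $Y\subseteq V(H)$ non-empty and $t\ge2$. Then $(H,A,Y,t)$ is feasible if and only if some component $C$ of $H-A$ contains $Y$ and $(H[C],N_H(A)\cap C,Y,t-1)$ is feasible.
\end{lemma}
\begin{proof}
$(\Rightarrow)$ Let $(W_1,\dots,W_t)$ certify feasibility. The set $W_2\cup\dots\cup W_t$ is connected, contains $Y$ and avoids $A$, so it lies in a component $C$ of $H-A$. Put $W=(W_1\cap C)\cup W_2$. Every vertex of $W_1\cap C$ has a path to $W_2$ within $C$, and this path stays in $W_1$ until it first meets $W_2$. So $W$ is connected. It contains $N_H(A)\cap C$ because $N_H(A)\subseteq W_1\cup W_2$. Hence $(W,W_3,\dots,W_t)$ is the required witness structure of $H[C]$.

$(\Leftarrow)$ As $H$ is connected, every component of $H-A$ is adjacent to $A$. So $V(H)\setminus C$ is a connected set containing $A$, and its neighborhood is the non-empty set $N_H(A)\cap C$. Place it in front of the given witness structure of $H[C]$. \qed
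\end{proof}

\subsection{A Branching Algorithm}

Algorithm~\ref{alg:peel} works in \emph{rounds} $t=\ell,\dots,2$. Each round grows a set $A$ until it is connected and then applies Lemma~\ref{lem:peel}. The set $B$ records the neighbors of $A$ that have been refused in the current round.

\begin{algorithm}[ht]
\caption{$\Peel(G,X,Y,\ell)$}\label{alg:peel}
\begin{algorithmic}[1]
\Require A connected graph $G$, disjoint non-empty sets $X,Y\subseteq V(G)$, and $\ell\ge2$
\Ensure Accept on some run if and only if $(G,X,Y,\ell)$ is feasible
\State $(H,A,B)\gets(G,X,\emptyset)$
\For{$t=\ell,\ell-1,\dots,2$}
  \While{$A$ is not connected}
    \State $U\gets N_H(A)\setminus(B\cup Y)$
    \State \textbf{if} $|U|=0$ \textbf{then} reject
    \State \textbf{if} $|U|=1$ \textbf{then} add the vertex of $U$ to $A$\label{ln:forced}
    \State \textbf{if} $|U|\ge2$ \textbf{then} take any $u\in U$ and \textbf{branch}: add $u$ to $A$ or to $B$\label{ln:branch}
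  \EndWhile
  \State Let $C$ be the component of $H-A$ containing $Y$; reject if there is none\label{ln:test}
  \State $(H,A,B)\gets(H[C],\,N_H(A)\cap C,\,\emptyset)$\label{ln:peel}
\EndFor
\State Accept
\end{algorithmic}
\end{algorithm}

At all times, $H$ is connected and contains $Y$, the set $A$ is non-empty, and $B\subseteq N_H(A)$. Each pass of the while loop rejects or enlarges $A\cup B$, and each completed round shrinks $H$. So every run takes polynomial time.

\subsection{Correctness and Running Time Analysis}

\begin{lemma}\label{lem:correct}
Some run of $\Peel(G,X,Y,\ell)$ accepts if and only if $(G,X,Y,\ell)$ is feasible.
\end{lemma}
\begin{proof}
$(\Rightarrow)$ At the end of an accepting run, $(H,A,Y,1)$ is feasible. Follow the run backwards. Undoing Line~\ref{ln:peel} and increasing $t$ preserves feasibility by Lemma~\ref{lem:peel}, and undoing the while loop only shrinks $A$. So $(G,X,Y,\ell)$ is feasible.

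$(\Leftarrow)$ Suppose that $(H,A,Y,t)$ is feasible at the start of round $t$, as certified by $(W_1,\dots,W_t)$. At each branching of this round, add $u$ to $A$ if $u\in W_1$ and to $B$ otherwise. We claim that the while loop does not reject and maintains $A\subseteq W_1$ and $B\cap W_1=\emptyset$. Indeed, while $A$ is not connected, it is a non-empty proper subset of the connected set $W_1$. So some vertex of $N_H(A)$ lies in $W_1$, and this vertex is in $U$ because $W_1$ avoids $B\cup Y$. Thus $U\neq\emptyset$, and a vertex added in Line~\ref{ln:forced} belongs to $W_1$. This proves the claim.

When the loop ends, $A$ is connected and $(H,A,Y,t)$ is still feasible. By Lemma~\ref{lem:peel}, Line~\ref{ln:test} does not reject and $(H,A,Y,t-1)$ is feasible after Line~\ref{ln:peel}. Repeating this in every round gives an accepting run. \qed
\end{proof}

\begin{lemma}\label{lem:count}
An accepting run of $\Peel(G,X,Y,\ell)$ has at most $|V(G)|-|X|-|Y|-(\ell-2)$ branchings.
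\end{lemma}
\begin{proof}
Let $F=V(H)\setminus(A\cup B\cup Y)$ be the set of undecided vertices. Initially $|F|=|V(G)|-|X|-|Y|$. Line~\ref{ln:peel} deletes $A$, and it deletes or moves into the new $A$ every vertex of $N_H(A)\supseteq B$. So no vertex ever enters $F$. Each branching removes one vertex from $F$. It therefore suffices to show that, in each of the $\ell-2$ rounds with $t\ge3$, some vertex leaves $F$ in a step that is not a branching.

If the round has a branching, consider its last one. At that moment $U$ contains a vertex $v\ne u$. After the branching, $v$ is still in $F\cap N_H(A)$. So it leaves $F$ in Line~\ref{ln:forced} or, at the latest, in Line~\ref{ln:peel} of this round.

If the round has no branching, then $B=\emptyset$ throughout. The non-empty set $N_H(A)\cap C$ in Line~\ref{ln:peel} avoids $Y$, since otherwise $A$ would meet $Y$ in round $t-1\ge2$ and the run could not pass Line~\ref{ln:test} there. So the vertices of this set leave $F$ in Line~\ref{ln:peel}. \qed
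\end{proof}

\begin{proof}[of Theorem~\ref{thm:ends}]
Let $\ell=n-k$. If $\ell\le1$, answer \yes, as $G$ can be contracted to a single vertex.\footnote{If the path is required to have two distinct ends, take $\ell=\max\{2,n-k\}$ instead. The bound on the number of branchings uses only $\ell\ge n-k$.} Otherwise, since consecutive witness sets can be merged, the answer is \yes\ exactly when $(G,X,Y,\ell)$ is feasible. If $X$ or $Y$ is empty, replace it by one vertex of the corresponding end witness set, trying the at most $n^2$ possibilities that keep $X$ and $Y$ disjoint. By Lemma~\ref{lem:correct}, it remains to decide whether some run of $\Peel(G,X,Y,\ell)$ accepts. By Lemma~\ref{lem:count}, such a run has at most $k+2-|X|-|Y|$ branchings, a number that the replacement can only have decreased. So the decision takes $\Ostar(2^{k-|X|-|Y|})$ time and polynomial space. \qed
\end{proof}

\section{Cycle Contraction}\label{sec:cycle}

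As in~\cite{KKT24}, we cut the cycle open to obtain a path with constrained ends. When a single witness set is guessed, a vertex has three possible roles: a member, a neighbor on one side, or a neighbor on the other. When two adjacent witness sets are guessed, adjacency reveals the side of each neighbor, so two colors suffice.

\begin{proof}[of Theorem~\ref{thm:cycle}]
Let $\ell=n-k$. If $\ell\le3$, the answer is \yes\ exactly when $G$ is not a tree. Indeed, trees contract only to trees, while three arcs partitioning a cycle of $G$ extend greedily to a $C_3$-witness structure. So assume $\ell\ge4$. For each edge $v_1v_2$ of $G$, use the following branching algorithm.
\begin{enumerate}
\item Give $v_1$ color $1$ and $v_2$ color $2$. At any time, let $Z_i$ be the component of $v_i$ in the subgraph induced by the vertices of color $i$, and let $Z=Z_1\cup Z_2$. While $N_G(Z)$ contains an uncolored vertex, branch on the color of one such vertex.
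\item Put $X=N_G(Z_2)\setminus Z_1$ and $Y=N_G(Z_1)\setminus Z_2$. Reject unless $X$ and $Y$ are non-empty and disjoint and $G-Z$ is connected. Run $\Peel(G-Z,X,Y,\ell-2)$.
\end{enumerate}

If a run accepts, then by Lemma~\ref{lem:correct} the graph $G-Z$ has a $P_{\ell-2}$-witness structure with $X$ in its first set and $Y$ in its last. Placing $Z_1,Z_2$ in front of it gives a $C_\ell$-witness structure of $G$.

Conversely, a \yes-instance has a $C_\ell$-witness structure $(W_1,\dots,W_\ell)$. Take an edge $v_1v_2$ with $v_1\in W_1$ and $v_2\in W_2$. In Step~1, choose color $1$ for vertices of $W_1\cup W_3$ and color $2$ for vertices of $W_2\cup W_\ell$. As $\ell\ge4$, these four sets are distinct, $W_1$ is not adjacent to $W_3$, and $W_2$ is not adjacent to $W_\ell$. So $Z_1\subseteq W_1$ and $Z_2\subseteq W_2$ throughout, and no vertex outside the four sets is examined. At the end all of $N_G(Z)$ is colored, so $Z_1=W_1$ and $Z_2=W_2$ because $W_1$ and $W_2$ are connected. Then $X\subseteq W_3$ and $Y\subseteq W_\ell$, the tests of Step~2 are passed, and $(G-Z,X,Y,\ell-2)$ is feasible. By Lemma~\ref{lem:correct}, some run accepts.

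Finally, consider any accepting run. Since $Z$ only grows, the vertices colored in Step~1 are exactly those of $Z\cup N_G(Z)=Z\cup X\cup Y$. By Lemma~\ref{lem:count}, the total number of branchings is at most
\[
\bigl(|Z|+|X|+|Y|-2\bigr)+\bigl(n-|Z|-|X|-|Y|-(\ell-4)\bigr)=k+2.
\]
This gives $\Ostar(2^k)$ time and polynomial space. \qed
\end{proof}

\noindent Trying every $k\le n-3$ solves the optimization version.

\begin{corollary}
The length of a longest cycle to which a connected $n$-vertex graph can be contracted is computable in $\Ostar(2^n)$ time and polynomial space.
\end{corollary}

\section{Concluding Remarks}

Once at most two vertices have been guessed, a binary search tree of depth $k+2-|X|-|Y|$ solves \textsc{Path Contraction With Constrained Ends}, and one of depth $k+2$ solves \textsc{Cycle Contraction}. We do not claim that the base $2$ is optimal. Kundu et al.~\cite{KPSXZ26} derive subexponential parameterized algorithms for several other problems from recently announced satisfiability algorithms, and such methods may apply here too. A more elementary question is whether a careful choice of the vertex $u$ in Line~\ref{ln:branch}, which our analysis leaves arbitrary, gives a smaller base for \textsc{Path Contraction}.

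\end{document}
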